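# An elementary proof of the tensor norm theorem for $p$-compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galicer, Lassalle and Turco proved that the ideal $\mathcal K_p$ of $p$-compact operators is associated with the tensor norm $/d_p=g_{p'}'$. They and Pietsch identified its maximal hull with $\Pi_p^{\rm dual}$. We prove these results from the definitions. The identification with $/d_p$ amounts to reading a finite cover of a set as a tensor representation. The summing norm comes from maximizing $\sum t_i^{1/p}$ on a compact convex subset of $\mathbb R^n$. A telescoping sum then gives regularity and the isometric duality with quasi $p$-nuclear operators. The only theorem of functional analysis used is Hahn–Banach.

## 1. Statements and previous work

Spaces are real or complex Banach spaces, $1\le p<\infty$, and $q=p'$. For $y=(y_j)\in\ell_p(F)$ put
$$C(y)=\Big\{\sum_j a_jy_j:\ \|a\|_q\le1\Big\}.$$
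Call $y$ a *cover* of $K\subset F$ if $K\subset C(y)$, and call $\|y\|_p=(\sum_j\|y_j\|^p)^{1/p}$ its *cost*. Let $m(K)=m(K;F)\in[0,\infty]$ be the infimum of the costs of all covers. An operator $T:E\to F$ is *$p$-compact* [SK] if
$$\kappa_p(T):=m(TB_E)<\infty .$$
For $p=1$, [GLT] also requires $a\in c_0$. This gives the same $m$: replace $y_j$ by $\gamma_jy_j$, where $1\le\gamma_j\to\infty$ slowly enough to increase the cost arbitrarily little.

For a finite family in a space $X$, the weak $\ell_r$ norm is
$$\|(x_j)\|_r^w=\sup_{\|b\|_{r'}\le1}\Big\|\sum_j b_jx_j\Big\|=\sup_{\varphi\in D}\|(\varphi(x_j))\|_r, \tag{1}$$
where $D\subset B_{X'}$ is any norming set. The Chevet–Saphar norms on $X\otimes F$ are
$$d_p(u)=\inf\|(x_j)\|_q^w\,\|(y_j)\|_p,\qquad g_q(u)=\inf\|(x_j)\|_q\,\|(y_j)\|_p^w,$$
with infima over finite representations $u=\sum x_j\otimes y_j$.

We use the standard terminology of [DF, Ry].

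- A *tensor norm* assigns to each $X\otimes F$ a norm $\alpha$ between the injective and projective norms, with $\alpha((R\otimes S)u)\le\|R\|\|S\|\alpha(u)$.
- It is *left injective* if $\alpha(u)$ is unchanged when $X$ is embedded isometrically in a larger space. The largest left injective tensor norm below $d_p$ is denoted by $/d_p$.
- It is *finitely generated* if $\alpha(u)$ is the infimum of the norms of $u$ in $U\otimes V$, over finite-dimensional subspaces $U,V$ with $u\in U\otimes V$.
- A normed ideal $\mathcal A$ is *associated with* $\alpha$ if $\mathcal A(U;V)=U'\otimes_\alpha V$ isometrically for all finite-dimensional $U,V$.
- The ideal $\mathcal A^{\rm dual}$ has norm $T\mapsto\|T'\|_{\mathcal A}$.

Other definitions are recalled where they are used. Ideal norms take the value $\infty$ outside their ideals.

The main theorem of [GLT] is their Theorem 3.3 (we use the arXiv numbering). We prove it directly for arbitrary spaces.

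**Theorem A.** *For all $E,F$ and every finite-rank operator $T\in E'\otimes F$, we have $\kappa_p(T)=/d_p(T)$. In particular, $\mathcal K_p$ is associated with $/d_p$. It is also surjective and totally accessible.*

We also prove the structural results that accompany it.

**Theorem B.** *$/d_p=g_q'$, and $\mathcal K_p^{\max}=\Pi_p^{\rm dual}$ isometrically.*

**Theorem C.** *For every $K\subset F$ we have $m(K;F)=m(K;F'')$, so $\mathcal K_p$ is regular. Every $p$-compact $T$ satisfies $\kappa_p(T)=\pi_p(T')$. Moreover, $\mathcal K_p=\mathcal{QN}_p^{\rm dual}$ and $\mathcal K_p^{\rm dual}=\mathcal{QN}_p$ isometrically.*

### Previous proofs

These statements appear in [GLT], which builds on Delgado, Piñeiro and Serrano [DPS]. The identity $/d_p=g_q'$ is classical [Ry, Theorem 7.20].

Pietsch [P] independently obtained the main results from the general theory of operator ideals. (For his method I rely on his abstract and the account in [GLT].) Lassalle and Turco [LT] generalized them through the identity $\mathcal K_{\mathcal A}=(\mathcal A^{\min})^{\rm sur}$ for right-accessible ideals $\mathcal A$. These derivations are short once that theory is available. The recent paper [IO] still obtains the duality with $\mathcal{QN}_p$ from [DPS], whose proof rests on a theorem of Reinov [Re].

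### What is new

The contribution is a proof that needs none of that theory. The table compares the inputs.

| Result | Inputs in [GLT] | Argument here |
|---|---|---|
| Association with $/d_p$ | Comparison with right $p$-nuclear operators [DPS, 3.11]; local characterizations of injective norms and associates [DF, 20.3, 20.9] | A finite cover is a tensor representation |
| Arbitrary spaces; total accessibility | Accessibility and minimal kernels [DF, 21.1, 21.3, 22.2, 22.5] | The same argument |
| $g_q'$ and the maximal hull | [Ry, 7.20]; the tensor norm of $\Pi_p$; [DF, 17.8] | A norming functional and a first derivative test |
| Regularity; duality with $\mathcal{QN}_p$ | [DPS]; [Re]; the extension theorem of [PP]; the approximation property of $\ell_\infty(K)$; the embedding lemma | A telescoping sum and Hahn–Banach |

In particular, we use no nuclear or integral operators, Pietsch measures, local reflexivity or approximation property. No cited result is needed in the proofs.

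Several ingredients have precedents.

- Lemma 1 is the usual rescaling argument for norms of nuclear type.
- Choosing coefficients point by point is the device behind the description of $\mathcal K_p$ as a surjective hull in [DPS].
- Proposition 3 is equivalent to the description of the $(p,p)$-multi-norm by $d_p$ in [DDPR], proved there using $p$-integral operators and accessibility. The factorization in our proof is a finite case of Maurey's theorem [M]. Finding weights through an extremal problem is a classical idea; compare [L].
- The telescoping follows Grothendieck's description of compact sets by null sequences; compare [CS].

The applications in [GLT], such as the comparisons between different exponents, are not reproved here.

## 2. Two facts about covers

The set $C(y)$ is absolutely convex, and it is closed when $y$ is finite. The function $m$ is monotone and absolutely homogeneous. Hölder's inequality gives $\|x\|\le m(K)$ for $x\in K$.

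**Lemma 1.** *If $\sum_k m(K_k)<\infty$, then $m(\{\sum_kx_k:x_k\in K_k\})\le\sum_km(K_k)$.*

*Proof.* Take covers $y^k$ of $K_k$ with costs $c_k$ such that $c=\sum c_k<\infty$, and omit those of cost zero. Concatenate the families $(c/c_k)^{1/q}y^k$. The result has cost $(\sum_k c^{p-1}c_k)^{1/p}=c$. If $a^k\in B_{\ell_q}$ represents $x_k$, then the concatenation of the $(c_k/c)^{1/q}a^k$ lies in $B_{\ell_q}$ and represents $\sum x_k$. All series converge absolutely by Hölder's inequality. ∎

**Lemma 2.** *If $K$ is bounded and absolutely convex with finite-dimensional span, then finite covers suffice to compute $m(K)$.*

*Proof.* Fix $\delta>0$. The gauge of $K$ is a norm on its span, so a sufficiently fine finite net $x_1,\dots,x_n$ in $K$ satisfies
$$K\subset(1+\delta)\operatorname{absconv}\{x_1,\dots,x_n\}. \tag{2}$$
Given a cover $y$ of $K$, write $x_i=\sum_{j\le N}a_{ij}y_j+e_i$, where $\|(a_{ij})_j\|_q\le1$ and $N$ is so large that $\|(e_i)_{i\le n}\|_p\le\delta$. Every $x_i$ lies in $C(y_1,\dots,y_N)+C(e_1,\dots,e_n)$. The concatenation in Lemma 1 gives a finite cover of $\{x_1,\dots,x_n\}$ of cost at most $\|y\|_p+\delta$. Multiplied by $1+\delta$, it covers $K$. ∎

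## 3. Proof of Theorem A

For $u=\sum x_j\otimes y_j\in X\otimes F$ define
$$u(x')=\sum_j x'(x_j)y_j,\qquad K_u=u(B_{X'}),\qquad \alpha(u)=m(K_u).$$
We check that $\alpha$ satisfies the definition of $/d_p$.

**Step 1: $\alpha$ is a left injective tensor norm below $d_p$.** Every representation of $u$ gives $K_u\subset\|(x_j)\|_q^w\,C(y)$, so $\alpha\le d_p$. Also $\alpha(u)\ge\sup_{z\in K_u}\|z\|$, which is the injective norm of $u$. The triangle inequality and the mapping property follow from Lemma 1 and the inclusions
$$K_{u+v}\subset K_u+K_v,\qquad K_{(R\otimes S)u}\subset\|R\|\,S(K_u).$$
By Hahn–Banach, enlarging $X$ does not change $K_u$. So $\alpha$ is left injective. With Lemma 2, this also shows that $\alpha$ is finitely generated.

**Step 2: every left injective tensor norm $\beta\le d_p$ satisfies $\beta\le\alpha$.** Let $y_1,\dots,y_N$ cover $K_u$. For each $x'\in B_{X'}$ choose coefficients with
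$$u(x')=\sum_{j\le N} f_j(x')y_j,\qquad \|(f_j(x'))_j\|_q\le1 .$$
Let $J:X\to\ell_\infty(B_{X'})$ be the canonical isometry. The equation says that $(J\otimes\mathrm{id})u=\sum f_j\otimes y_j$. By (1), the inequality says that $\|(f_j)\|_q^w\le1$. Hence
$$\beta(u)=\beta\Big(\sum_j f_j\otimes y_j\Big)\le d_p\Big(\sum_j f_j\otimes y_j\Big)\le\|y\|_p .$$
Lemma 2 gives $\beta(u)\le\alpha(u)$. Thus $\alpha=/d_p$.

Now let $u\in E'\otimes F$ represent $T$. The absolutely convex sets $K_u$ and $TB_E$ have the same support function $w\mapsto\|T'w\|$. They therefore have the same closure and the same finite covers. By Lemma 2,
$$\kappa_p(T)=\alpha(u)=/d_p(u).$$
This proves the main theorem.

The two remaining properties follow at once. If $Q:G\to E$ is a metric surjection, then $tB_E\subset QB_G\subset B_E$ for $0<t<1$. So $\kappa_p(TQ)=\kappa_p(T)$ for every operator $T$, which is surjectivity.

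If $T$ has finite rank and $y$ is a finite cover of $TB_E$, then $T$ induces an operator $S:E/\ker T\to\operatorname{span}(y)$ between finite-dimensional spaces. Since $C(y)$ is closed, $\kappa_p(S)\le\|y\|_p$. By Lemma 2 this bound can be made arbitrarily close to $\kappa_p(T)$, which is total accessibility. ∎

## 4. Proof of Theorem B

For nonempty $K\subset F$ put
$$s(K)=\sup\Big\{\Big(\sum_{i=1}^n|w_i(x_i)|^p\Big)^{1/p}:\ n\ge1,\ x_i\in K,\ w_i\in F',\ \|(w_i)\|_p^w\le1\Big\}.$$
By definition, the $p$-summing norm $\pi_p(T')$ is the supremum of $\|(T'w_i)\|_p$ over $\|(w_i)\|_p^w\le1$. Thus
$$s(TB_E)=\pi_p(T'). \tag{3}$$

If $z\in\ell_p(F'')$ covers $K$, then Hölder's inequality and (1) give
$$\sum_i|w_i(x_i)|^p\le\sum_j\sum_i|z_j(w_i)|^p\le\sum_j\|z_j\|^p .$$
Hence
$$s(K)\le m(K;F'')\le m(K;F). \tag{4}$$

**Proposition 3.** *For every finite set $A=\{x_1,\dots,x_n\}\subset F$, we have $m(A)=s(A)$.*

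*Proof.* By Lemma 1, $(z_i)\mapsto m(\{z_1,\dots,z_n\})$ is a norm on $F^n$, and it is bounded by $\sum\|z_i\|$. Hahn–Banach gives $\varphi_1,\dots,\varphi_n\in F'$ with
$$\sum_i\varphi_i(x_i)=m(A),\qquad\Big|\sum_i\varphi_i(z_i)\Big|\le m(\{z_1,\dots,z_n\})\quad(z_i\in F).$$
For a finite family $y$, let the $z_i$ range independently over $C(y)$. This yields
$$\sum_i\Big(\sum_j|\varphi_i(y_j)|^p\Big)^{1/p}\le\|y\|_p. \tag{5}$$

It suffices to factor $\varphi_i=b_iw_i$ with scalars $\|b\|_q\le1$ and functionals $\|(w_i)\|_p^w\le1$. Indeed, Hölder's inequality then gives $m(A)=\sum b_iw_i(x_i)\le s(A)$, and (4) gives the reverse inequality.

For $p=1$, take $b_i=1$ and apply (5) to a single vector.

Let $p>1$. Discarding indices, we may assume that every $\varphi_i$ is nonzero. Put
$$\Gamma=\overline{\operatorname{conv}}\,\big\{(|\varphi_i(y)|^p)_i:\ y\in B_F\big\}\subset[0,\infty)^n,\qquad h(t)=\sum_it_i^{1/p}.$$
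Applying (5) to $(\lambda_j^{1/p}y_j)$, with $y_j\in B_F$ and convex weights $\lambda_j$, shows that $h\le1$ on $\Gamma$.

Let $t$ maximize $h$ on the compact set $\Gamma$. Every $t_i$ is positive. Indeed, $\Gamma$ contains a point with all coordinates positive, and if some $t_i$ were zero, the slope of $h$ from $t$ towards that point would be $+\infty$.

For $y\in B_F$, the derivative of $h$ at $t$ towards $(|\varphi_i(y)|^p)_i$ is at most zero. That is,
$$\sum_i t_i^{-1/q}|\varphi_i(y)|^p\le\sum_it_i^{1/p}\le1 .$$
Set $b_i=t_i^{1/(pq)}$ and $w_i=\varphi_i/b_i$. The last display becomes $\sum_i|w_i(y)|^p\le\sum_ib_i^q\le1$, as required. ∎

For $K$ as in Lemma 2, let $A$ be the net in (2). Then
$$m(K)\le(1+\delta)m(A)=(1+\delta)s(A)\le(1+\delta)s(K).$$
Together with (4), this gives
$$m(K)=s(K)\quad\text{for bounded absolutely convex $K$ with finite-dimensional span.} \tag{6}$$

**The dual tensor norm.** By definition, $g_q'$ is the finitely generated tensor norm which, for finite-dimensional $U,V$, is dual to $g_q$ on $U'\otimes V'$. For $u\in U\otimes V$, therefore,
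$$g_q'(u)=\sup\Big\{\Big|\sum_iw_i(u(x_i'))\Big|:\ \|(x_i')\|_q\le1,\ \|(w_i)\|_p^w\le1\Big\}.$$
Write $x_i'=b_i\xi_i$ with $\xi_i\in B_{U'}$ and $\|b\|_q\le1$. Taking the supremum over $b$ gives $g_q'(u)=s(K_u)$. By (6) and Section 3, this equals $/d_p(u)$. Both tensor norms are finitely generated, so they agree on all spaces.

**The maximal hull.** By definition,
$$\kappa_p^{\max}(T)=\sup_{U,L}\kappa_p(Q_LT|_U),$$
where $U\subset E$ is finite-dimensional, $L\subset F$ is closed and of finite codimension, and $Q_L:F\to F/L$ is the quotient map.

By (6), each term equals $s(Q_LTB_U)$. Since $(F/L)'=L^\perp$ isometrically, this is the supremum defining $s(TB_E)$, restricted to points of $TB_U$ and functionals in $L^\perp$. Any finite choice of points and functionals is allowed for some $U$ and $L$. Hence $\kappa_p^{\max}(T)=s(TB_E)=\pi_p(T')$. ∎

## 5. Proof of Theorem C

**Proposition 4.** *If $K\subset F$ is nonempty and $m(K;F'')<\infty$, then $m(K;F)=m(K;F'')=s(K)$.*

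*Proof.* By (4), we need only show that $m(K;F)\le s(K)$. Fix a cover $z\in\ell_p(F'')$ of $K$, and write each $x\in K$ as $\sum a_j(x)z_j$ with $\|a(x)\|_q\le1$.

Given $\delta>0$, choose $N$ with $\|(z_j)_{j>N}\|_p\le\delta$. Partition $K$ into finitely many pieces, on each of which the vectors $(a_j(x))_{j\le N}$ form a set of $\ell_q$-diameter at most $\delta$. Let $r:K\to K$ send each piece to one of its points. Then
$$x-r(x)\in\delta\,C((z_j)_{j\le N})+2\,C((z_j)_{j>N}).$$
By Lemma 1, $m(\{x-r(x):x\in K\};F'')\le\delta(\|z\|_p+2)$.

Given $\eta>0$, we can therefore choose maps $r_k:K\to K$ with finite range such that
$$m(\{x-r_k(x):x\in K\};F'')\le2^{-k}\eta\qquad(k\ge1).$$
In particular, $r_k(x)\to x$ in norm. The sets
$$A_0=r_1(K),\qquad A_k=\{r_{k+1}(x)-r_k(x):x\in K\}\quad(k\ge1)$$
are finite subsets of $F$. By Proposition 3, (4) and Lemma 1,
$$m(A_0;F)=s(A_0)\le s(K),\qquad m(A_k;F)=s(A_k)\le m(A_k;F'')\le2^{1-k}\eta\quad(k\ge1).$$
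Since $x=r_1(x)+\sum_{k\ge1}(r_{k+1}(x)-r_k(x))$, Lemma 1 gives $m(K;F)\le s(K)+2\eta$. ∎

If $m(K;F'')=\infty$, then $m(K;F)=\infty$ by (4). So the two quantities always agree. Taking $K=TB_E$ gives $\kappa_p(J_FT)=\kappa_p(T)$, where $J_F:F\to F''$ is the canonical embedding. This is regularity. For $p$-compact $T$, Proposition 4 and (3) give $\kappa_p(T)=\pi_p(T')$.

Finally, the quasi $p$-nuclear norm $\nu_p^Q(S)$ of an operator $S$ with domain $G$ is the infimum of $\|z\|_p$ over those $z\in\ell_p(G')$ with $\|Sg\|\le\|(z_j(g))\|_p$ for all $g\in G$. We use the following observation; compare [DPS]. For $\varphi\in G'$,
$$\varphi\in C(z)\iff|\varphi(g)|\le\|(z_j(g))\|_p\quad\text{for all }g\in G. \tag{7}$$
The forward implication is Hölder's inequality. Conversely, $(z_j(g))\mapsto\varphi(g)$ is a well-defined functional of norm at most one on a subspace of $\ell_p$. A Hahn–Banach extension $a\in B_{\ell_q}$ satisfies $\varphi=\sum a_jz_j$.

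Applying (7) with $G=E$ to the elements of $T'B_{F'}$ gives $\nu_p^Q(T)=\kappa_p(T')$. Applying it with $G=F'$ to the elements of $TB_E\subset F''$ gives
$$\nu_p^Q(T')=m(TB_E;F'')=\kappa_p(T).$$
These are the two asserted isometric identities. ∎

## References

- [CS] B. Carl and I. Stephani, *On A-compact operators, generalized entropy numbers and entropy ideals*, Math. Nachr. 119 (1984), 77–95.
- [DDPR] H. G. Dales, M. Daws, H. L. Pham and P. Ramsden, *Equivalence of multi-norms*, arXiv:1304.2096.
- [DF] A. Defant and K. Floret, *Tensor Norms and Operator Ideals*, North-Holland, 1993.
- [DPS] J. M. Delgado, C. Piñeiro and E. Serrano, *Operators whose adjoints are quasi $p$-nuclear*, Studia Math. 197 (2010), 291–304.
- [GLT] D. Galicer, S. Lassalle and P. Turco, *The ideal of $p$-compact operators: a tensor product approach*, Studia Math. 211 (2012), 269–286; arXiv:1110.3251.
- [IO] A. Ianina and T. Oikhberg, *Upper bound properties of free and related Banach lattices via operators*, arXiv:2609.11928.
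- [L] D. R. Lewis, *Finite dimensional subspaces of $L_p$*, Studia Math. 63 (1978), 207–212.
- [LT] S. Lassalle and P. Turco, *Operator ideals and approximation properties*, arXiv:1211.7366.
- [M] B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*, Astérisque 11 (1974).
- [P] A. Pietsch, *The ideal of $p$-compact operators and its maximal hull*, Proc. Amer. Math. Soc. 142 (2014), 519–530.
- [PP] A. Persson and A. Pietsch, *$p$-nukleare und $p$-integrale Abbildungen in Banachräumen*, Studia Math. 33 (1969), 19–62.
- [Re] O. Reinov, *On linear operators with $p$-nuclear adjoints*, Vestnik St. Petersburg Univ. Math. 33 (2000), no. 4, 19–21.
- [Ry] R. Ryan, *Introduction to Tensor Products of Banach Spaces*, Springer, 2002.
- [SK] D. P. Sinha and A. K. Karn, *Compact operators whose adjoints factor through subspaces of $\ell_p$*, Studia Math. 150 (2002), 17–33.
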